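\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}
\title{Greedy on-line conflict-free coloring of points on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A unique-maximum coloring of a finite set of points on a line assigns positive integers to the points so that the largest color in any interval occurs there only once.  Such colorings are conflict-free, and they model frequency assignment in wireless networks.  In the on-line problem the points arrive one by one, and the UniMax greedy algorithm gives each the least color that preserves the unique-maximum property.  Chen et al.\ showed that this algorithm can be made to use $\Omega(\sqrt n)$ colors on $n$ points and asked for an upper bound; no sublinear bound was known.  We show that the worst case is $\Theta(\sqrt n\log n)$.  We also prove their conjecture that, when the points arrive in random order, the expected frequency of color $k$ tends to $\frac13(\frac23)^{k-1}$.
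\end{abstract}
\maketitle

\section{Introduction}
We study the most basic algorithm for on-line conflict-free coloring, a problem posed by Fiat et al.\ in 2005 \cite{F}.  The journal version of their paper, by Chen et al.\ \cite{C}, left the analysis of this algorithm open both in the worst case and on random input.  Throughout, logarithms have base $2$.
\begin{definition}
Let $P\subset\mathbb{R}$ be finite.  A coloring $f:P\rightarrow\{1,2,\ldots\}$ is conflict-free if, for each interval $I$ meeting $P$, some color occurs exactly once on $P\cap I$.  It is a unique-maximum coloring if the largest color on $P\cap I$ always occurs exactly once (equivalently, any two points of the same color have a point of larger color between them).
\end{definition}
Conflict-free colorings were introduced by Even, Lotker, Ron, and Smorodinsky \cite{ELRS}; see \cite{S} for a survey.  In the motivating application the points are base stations, the colors are frequencies, and a client needs one station within range whose frequency is free of interference.  Most known constructions produce unique-maximum colorings, which on a line are the same as vertex rankings \cite{IRV} of a path.  When all $n$ points are known in advance, $\lfloor\log n\rfloor+1$ colors are necessary and sufficient for either kind of coloring.

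\subsection{The on-line conflict-free coloring problem}
In the on-line problem an adversary, Presenter, reveals a sequence of distinct real numbers.  Each point must be colored permanently on arrival, and the coloring must be conflict-free at all times.  The \emph{UniMax greedy algorithm} gives each new point the least color for which the result is a unique-maximum coloring.

Say that a position $x$ \emph{sees} a colored point $y$, and also sees its color, if every point strictly between $x$ and $y$ has a smaller color than $y$.  The colors forbidden to a new point are exactly those it sees, so the algorithm assigns the least color not seen.  Let $g(n)$ denote the largest color that it uses on any sequence of at most $n$ points.

Chen et al.\ \cite{C} proved $g(n)=\Omega(\sqrt n)$ and asked for an upper bound.  Smorodinsky \cite{S} lists the question as an open problem, recording both the expectation that the truth is near $\sqrt n$ and the lack of any sublinear bound.  The corresponding question for the first-fit algorithm, which only keeps the coloring conflict-free, was answered by Bar-Noy, Cheilaris, and Smorodinsky \cite{BCS}: that algorithm uses about $n/2$ colors in the worst case.  Variants of UniMax greedy use $O(\log^2n)$ colors deterministically and $O(\log n)$ colors with randomization \cite{C}, and other ranges are treated in \cite{BCOS} and \cite{CKS}.  Our concern is the greedy algorithm itself.

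Chen et al.\ also considered points arriving in uniformly random order.  They conjectured that the expected frequency of color $k$ converges to $\frac13(\frac23)^{k-1}$ for every $k$, and they verified this for the first two colors.

\subsection{Our Results}
Section \ref{sec:worst} determines the order of growth of $g(n)$.
\begin{theorem}\label{main}
We have $g(n)=\Theta(\sqrt n\log n)$.  More precisely,
\[\left(\tfrac18-o(1)\right)\sqrt n\,\log n\leq g(n)\leq 1+3\sqrt{2n}\,\log(2n).\]
\end{theorem}
Thus the exponent $1/2$ is correct, but the bound $O(\sqrt n)$ is false.  Both halves of the proof rest on nested sequences, in which every point lands in the gap containing one fixed position.  A nested sequence needs $2^{\Theta(\sqrt r)}$ points to force $r$ colors, so on the order of $\log^2n$ colors come cheaply.  To reach color $k$, Presenter needs on the order of $k/\log^2n$ nested sequences, and each must be supported by about $k$ further points.

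Section \ref{sec:random} proves the conjecture of Chen et al.\ on random input.
\begin{theorem}\label{freq}
Fix $k\geq1$.  If $n$ points are presented in uniformly random order, then the expected fraction of them given color $k$ by the UniMax greedy algorithm tends to $\frac13(\frac23)^{k-1}$ as $n\rightarrow\infty$.
\end{theorem}
Our proof gives no rate of convergence that is uniform in $k$.  It therefore does not decide whether the largest color on random input is $O(\log n)$, as is also suggested in \cite{C}.

\section{Presenter against the greedy algorithm}\label{sec:worst}
This section proves the two bounds of Theorem \ref{main}, after some notation common to both.  Fix a sequence of points, and let $f$ be its greedy coloring.  At any moment, a \emph{gap} is a maximal open interval containing none of the points presented so far.

Let $P_j$ be the set of points with color at least $j$.  For $x\in P_j$, let $I_j(x)$ be the maximal open interval that contains $x$ and no earlier point of $P_j$.  We regard $\pm\infty$ as having infinite color.  Let $T_j$ be the binary search tree obtained by inserting the points of $P_j$ in order of arrival.  The subtree of $T_j$ rooted at $x$ has vertex set $P_j\cap I_j(x)$, and if $y$ is a child of $x$, then $I_j(y)$ is one of the two components of $I_j(x)-\{x\}$.  A \emph{leaf} is a vertex with no children.
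\begin{lemma}\label{shift}
If the points of $P_j$ are presented alone, in their original order, then each $x\in P_j$ receives color $f(x)-j+1$.  Moreover, $f(x)=j$ if and only if neither endpoint of $I_j(x)$ has color $j$.
\end{lemma}
\begin{proof}
A point $x\in P_j$ sees every color less than $j$ on arrival, so $f(x)$ is the least color at least $j$ that it does not see.  Points outside $P_j$ have no effect on which points of $P_j$ are seen, so the first claim follows by induction on the time of arrival.  For the second, $x$ sees an earlier point of color $j$ exactly when no earlier point of $P_j$ lies between them.
\end{proof}
We record downward paths in these trees by words over $\{\sL,\sR\}$.  If $x_1,\ldots,x_m$ is a downward path and $i<m$, then the \emph{letter} of $x_i$ is $\sL$ if $x_i<x_m$ and $\sR$ otherwise.  The \emph{word} of the path consists of these $m-1$ letters in order.
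\begin{lemma}\label{rule}
Let $x_1,\ldots,x_m$ be a downward path in $T_j$, and suppose $f(x_h)=j$ with $h<m$.  If $x_i$ is the first point after $x_h$ with the same letter as $x_h$, then $x_{i+1}$ is the first point of the path after $x_h$ with color $j$.  If there is no such $x_i$, then no point of the path after $x_h$ has color $j$.
\end{lemma}
\begin{proof}
By symmetry, let $x_h$ have letter $\sL$.  Then $x_h$ is the left endpoint of $I_j(x_l)$ for $h<l\leq i$, or for $h<l\leq m$ if $x_i$ does not exist.  By Lemma \ref{shift}, these points $x_l$ have colors greater than $j$.  The left endpoint of $I_j(x_{i+1})$ is $x_i$.  Its right endpoint is $x_{i-1}$ if $i>h+1$, and is the right endpoint of $I_j(x_h)$ otherwise.  Neither endpoint has color $j$, so $f(x_{i+1})=j$.
\end{proof}
For a letter $s$, let $\bar s$ be the other letter.  A \emph{run} of a word is a maximal nonempty segment of equal letters.
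\begin{definition}
A block is a word $s^a\bar s$ and a tail is a word $s^a$, where $a\geq0$.  In both cases we call $\bar s$ the guard; either letter may be chosen as the guard of the empty tail.  A parsing of a word $W$ factors $W$ into zero or more blocks followed by one tail.  Inserting in front of each factor its guard produces an expansion of $W$.
\end{definition}
For example, the parsing $\sL\,|\,\sL\sR\,|\,\sR\sR$ yields the expansion $\sL\sL\;\sR\sL\sR\;\sL\sR\sR$.  Note that a block consisting of a single letter is its own guard, so it is doubled.

\subsection{A strategy for Presenter}
Presenter \emph{plays} a word by presenting, at step $i$, the point $-1/i$ if the $i$th letter is $\sL$ and the point $1/i$ if it is $\sR$.  The left and right points thus approach each other.  At any moment, the \emph{score} is the pair $(a,b)$, where $a$ and $b$ are the largest colors on the left points and on the right points, respectively, with $0$ for an empty side.
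\begin{definition}
For $r\geq2$, a word is $r$-climbing if it begins with $\sL\sL\sR$ and, when it is played, the successive distinct scores after $(0,0)$ are
\[(1,0),\ (2,0),\ (2,1),\ (3,1),\ (3,2),\ \ldots,\ (r,r-2),\ (r,r-1).\]
A sequence $S$ of points is an $h$-tower if it has initial segments $\emptyset=S_0\subset S_1\subset\cdots\subset S_h=S$ such that, for $1\leq i\leq h$, the largest color on $S_i$ is $i$ and both unbounded gaps of $S_i$ see all of the colors $1,\ldots,i$.
\end{definition}
Our main tool makes a tower taller by wrapping a climbing word around it.  The first part of the strategy lengthens two monotone strings of colors one point at a time, in the spirit of the $\Omega(\sqrt n)$ construction of \cite{C}.
\begin{theorem}\label{wrap}
If there is an $h$-tower with $N$ points, where $h\geq0$, and $W$ is an $r$-climbing word, then there is an $(h+r)$-tower with at most $N+2h+|W|$ points.
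\end{theorem}
\begin{proof}
Scale the given tower $S$ to lie in $(-1,1)$, and call its points \emph{inner}.  All other points will be \emph{outer}.  They are specified by letters, the $l$th outer point being $-1-1/l$ for $\sL$ and $1+1/l$ for $\sR$.  In stage $0$, present $\sL\sL\sR$.  In stage $i$, for $1\leq i\leq h$, present $\sL\sR$ and then the points of $S_i-S_{i-1}$.  Finally, present all but the first three letters of $W$.  This uses $N+2h+|W|$ points.

We claim that after stage $i$ the inner points are colored as in $S_i$, while, reading inward, the left outer points have colors $1,\ldots,i+2$ and the right outer points have colors $1,\ldots,i+1$.  This holds for $i=0$.  In stage $i+1$, the new left point sees $1,\ldots,i$ on the inner points, $i+1$ on the right, and $i+2$ on the left, so it receives $i+3$.  The new right point sees $1,\ldots,i+1$, but the only point of color $i+2$ is now hidden, so it receives $i+2$.  Each new inner point then sees the same inner points as it does in $S$, and it sees no outer color less than $i+2$.  Its color in $S$ is at most $i+1$, so it receives that color.  This proves the claim.

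After stage $h$ there are three points with colors greater than $h$.  They are outer points, and in order of arrival their letters are $\sL\sL\sR$.  Every later point sees $1,\ldots,h$ on the inner points, so its color also exceeds $h$.  Hence the points of $P_{h+1}$ are arranged as in the play of $W$, and by Lemma \ref{shift} they have the colors of that play increased by $h$.  The score of the outer points therefore runs through $(1,0),(2,0),(2,1),\ldots,(h+r,h+r-1)$, with one coordinate increasing by $1$ at each change.

For $1\leq i\leq h+r$, consider the first moment at which this score is $(i,i-1)$.  All inner colors are then less than $i$.  For each $c\leq i$, the first left outer point of color $c$ has only smaller colors to its left, so the left unbounded gap sees $1,\ldots,i$.  Likewise the right unbounded gap sees $1,\ldots,i-1$, and it also sees the unique point with the largest color $i$.  Stopping at this moment for $i=h+r$ gives the required tower.
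\end{proof}
To apply Theorem \ref{wrap}, we need climbing words of subexponential length.
\begin{lemma}\label{step}
If $W$ is $r$-climbing and $W'$ is its expansion by a parsing whose first two blocks are $\sL$ and $\sL\sR$, then $W'$ is $(r+1)$-climbing.
\end{lemma}
\begin{proof}
When $W'$ is played, $T_1$ is a path whose first point has color $1$.  The word $W'$ consists of pieces $\bar ss^a\bar s$ and a final piece $\bar ss^a$, each beginning with an inserted guard.  By Lemma \ref{rule}, the inserted guards are exactly the points of color $1$.  By Lemma \ref{shift}, every other letter has color one greater than it has in the play of $W$.  Now $W'$ begins with $\sL\sL\sR\sL\sR$, colored $1,2,1,3,2$, which gives the scores $(1,0),(2,0),(2,1),(3,1),(3,2)$.  From then on its score is the corresponding score of $W$ plus $(1,1)$.
\end{proof}
\begin{lemma}\label{short}
For each $t\geq1$, there is a $(t^2+2)$-climbing word of length at most $12^t$.
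\end{lemma}
\begin{proof}
Suppose that $\sL\sL\sR\,V$ is $r$-climbing and $V$ has $m$ runs.  By repeatedly removing the first run together with the letter after it, we obtain a parsing $V=F_1\cdots F_e$ with $e\leq m+1$.  Let $g_l$ be the guard of $F_l$.  For $d\geq0$, set
\[W^{(d)}=\sL\sL\sR\;\prod_{i=0}^{d-1}\left(\sR^{2^i-1}\sL\sR\right)\;\prod_{l=1}^{e}\left(g_l^{\,2^d-1}F_l\right),\]
where products denote concatenation from left to right.  Parse $W^{(d)}$ by taking as factors the initial $\sL$ and $\sL\sR$, each further displayed $\sL\sR$, and each $F_l$, with every remaining letter a block by itself.  The resulting expansion is $W^{(d+1)}$.  By Lemma \ref{step}, $W^{(t)}$ is $(r+t)$-climbing.  Writing $W^{(t)}=\sL\sL\sR\,V'$, we see that $V'$ has at most $3t+m+2(m+1)$ runs and that
\[|V'|-|V|\leq(2^t-1+t)+(m+1)2^t\leq(m+3)2^t.\]

Start with the $2$-climbing word $\sL\sL\sR$, and apply this operation $t$ times.  Let $m_q$ be the value of $m$ after $q$ applications.  Then $m_0=0$ and $m_{q+1}+3t\leq3m_q+6t+2\leq3(m_q+3t)$, so $m_q+3\leq3t\cdot3^q$.  The final word is $(t^2+2)$-climbing, and its length is at most
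\[3+\sum_{q=0}^{t-1}3t\cdot3^q\,2^t\leq\frac{3t}{2}\,6^t\leq12^t.\qedhere\]
\end{proof}
\begin{corollary}
$g(n)\geq(\frac18-o(1))\sqrt n\log n$.
\end{corollary}
\begin{proof}
For large $n$, set $t=\lfloor\frac18\log n\rfloor$, $r=t^2+2$, and $m=\lfloor\sqrt{(n-n^{0.95})/r}\rfloor$.  Note that $12^t\leq n^{0.45}$ and $m\leq\sqrt n$.  Starting from the empty $0$-tower, apply Theorem \ref{wrap} $m$ times with the word of Lemma \ref{short}.  We obtain an $mr$-tower with at most
\[\sum_{i=0}^{m-1}(2ir+12^t)\leq m^2r+m12^t\leq n\]
points.  Hence $g(n)\geq mr=(1-o(1))t\sqrt n$.
\end{proof}

\subsection{Upper bound on $g(n)$}
We now show that no strategy does better by more than a constant factor.
\begin{theorem}\label{upper}
For $n\geq1$, we have $g(n)\leq1+3\sqrt{2n}\log(2n)$.
\end{theorem}
The plan is to examine the trees $T_j$ as $j$ decreases.  Each step either creates a leaf or expands the word of some path ending at a leaf.  A word can be expanded only $O(\log^2n)$ times, so many leaves appear, and each leaf requires a point of every smaller color.

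We begin with the statement about words.  If the runs of $W$ have lengths $a_1,\ldots,a_m$, define
\[\Phi(W)=\sum_{i=1}^m(1+\log a_i).\]
Since $1+\log a\leq a$ for every positive integer $a$, we have $\Phi(W)\leq|W|$.
\begin{lemma}\label{monotone}
Inserting a letter into a word never decreases $\Phi$.  Inserting $\bar s$ between two adjacent letters $s$ increases $\Phi$ by at least $1$.
\end{lemma}
\begin{proof}
An insertion lengthens a run, adds a run at an end of the word, or splits a run of length $a+b$ into runs of lengths $a$, $1$, and $b$, where $a,b\geq1$.  The first two cases are clear.  In the third, $\Phi$ increases by $2+\log\frac{ab}{a+b}$, which is at least $1$.
\end{proof}
\begin{lemma}\label{gain}
If $W$ has $m$ runs and $W'$ is an expansion of $W$, then $\Phi(W')\geq\Phi(W)+\max\{1,m/3\}$.
\end{lemma}
\begin{proof}
If $m=0$, then $W'$ is a single letter, so assume $m\geq1$.  For a run $\rho$ of $W$, let $\rho'$ be the segment of $W'$ consisting of $\rho$, the guards inserted between its letters, and any guard inserted at an end of $\rho$ that equals the letter of $\rho$.  Each $\rho'$ begins and ends with the letter of $\rho$.  These segments partition $W'$, except possibly for a first and a last letter that form runs by themselves.  Thus $\Phi(W')$ equals $\sum_\rho\Phi(\rho')$ plus the number of exceptional letters.  By Lemma \ref{monotone}, $\Phi(\rho')\geq\Phi(\rho)$.  Call $\rho$ \emph{good} if $\Phi(\rho')\geq\Phi(\rho)+1$.

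Call a factor $s^a\bar s$ or $s^a$ of the parsing \emph{long} if $a\geq1$.  Call a run \emph{passive} if a long factor starts at its first letter, and \emph{entered} if its first letter ends a long block that starts in the preceding run.  We make three observations.
\begin{enumerate}
\item If a long factor starts in $\rho$ after its first letter, then the guard of that factor splits $\rho$, so $\rho$ is good by Lemma \ref{monotone}.
\item If $\rho$ is neither passive nor entered, then either (1) applies or every letter of $\rho$ is a block and is doubled.  In both cases $\rho$ is good.
\item If $\rho$ is entered and is followed by a run $\sigma$, then $\rho$ or $\sigma$ is good.  Indeed, suppose that $\rho$ is not good.  By (1), each letter of $\rho$ after the first is a block, so $\rho$ gains $|\rho|-1$ letters and $\sigma$ is not entered.  If $\sigma$ were passive, then the guard inserted in front of $\sigma$ would bring the length of $\rho'$ to $2|\rho|$, making $\rho$ good.  Hence $\sigma$ is good by (2).
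\end{enumerate}
The run after a passive run is entered, so by (2) and (3) any three consecutive runs include a good one.  The first run is not entered.  If it is passive, then the first letter of $W'$ is exceptional, and otherwise the first run is good.  Therefore $\Phi(W')-\Phi(W)\geq1+\lfloor(m-1)/3\rfloor\geq\max\{1,m/3\}$.
\end{proof}
For the rest of this section, set $\Lambda=\log(2n)$.
\begin{proposition}\label{few}
In a list of words of length at most $n$, suppose that each word is a subsequence of the next.  Then there are at most $3\Lambda^2-2$ steps at which a word ends with an expansion of its predecessor.
\end{proposition}
\begin{proof}
By Lemma \ref{monotone}, $\Phi$ is nondecreasing along the list.  A word $W$ in the list has at least $\Phi(W)/\Lambda$ runs.  By Lemmas \ref{monotone} and \ref{gain}, $\Phi$ is at least $1$ after the first step of the given kind, and each further such step multiplies $\Phi$ by at least $1+1/(3\Lambda)\geq2^{1/(3\Lambda)}$.  Since $\Phi\leq n$, the number of these steps is at most $1+3\Lambda(\Lambda-1)\leq3\Lambda^2-2$.
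\end{proof}
Set $k=g(n)$, and fix a shortest sequence on which color $k$ is used.  It has at most $n$ points, and $P_k$ consists of its last point.  For $1\leq j\leq k$, let $K_j$ be the set of leaves of $T_j$.
\begin{lemma}\label{leaves}
If $1\leq j<k$, then $K_{j+1}\subseteq K_j$, and at least $|K_{j+1}|$ points have color $j$.
\end{lemma}
\begin{proof}
We first show that no leaf of $T_j$ has color $j$.  Suppose that $q$ is such a leaf, and let $I=I_j(q)$.  All points in $I$ have color at most $j$, and both endpoints of $I$ have color greater than $j$.  Let $x$ arrive after $q$ and outside $I$.  The endpoint of $I$ nearer to $x$ hides from $x$ every point of $I$, as well as every point that a point of $I$ would hide.  Hence deleting $q$ and all later points in $I$ leaves the other colors unchanged.  This gives a shorter sequence using color $k$, a contradiction.

Now let $p\in K_{j+1}$.  The interval $I_j(p)$ contains a leaf of $T_j$, which lies in $P_{j+1}$ by the previous paragraph.  Since $I_j(p)\subseteq I_{j+1}(p)$ and $P_{j+1}\cap I_{j+1}(p)=\{p\}$, that leaf is $p$.  Finally, by Lemma \ref{shift} some endpoint of $I_j(p)$ has color $j$, and this endpoint lies in $I_{j+1}(p)$.  The intervals $I_{j+1}(p)$ for $p\in K_{j+1}$ are pairwise disjoint, so these points of color $j$ are distinct.
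\end{proof}
\begin{definition}
For $p\in K_j$, the branch $B_j(p)$ is the set of $x\in P_j$ such that $K_j\cap I_j(x)=\{p\}$.  It forms a downward path in $T_j$ ending at $p$, and we let $W_j(p)$ be the word of this path.  A triple at level $j$ consists of three consecutive elements $p^-<p<p^+$ of $K_j\cup\{-\infty,\infty\}$.
\end{definition}
\begin{lemma}\label{persist}
If $(p^-,p,p^+)$ is a triple at both levels $j$ and $j+1$, then $W_{j+1}(p)$ is a subsequence of $W_j(p)$.
\end{lemma}
\begin{proof}
If $x\in B_{j+1}(p)$, then $I_j(x)\subseteq I_{j+1}(x)\subseteq(p^-,p^+)$.  The interval $I_j(x)$ contains a leaf of $T_j$, and the only candidate is $p$.  Thus $B_{j+1}(p)\subseteq B_j(p)$.  Both words list their points in order of arrival, with letters determined by comparison with $p$.
\end{proof}
\begin{lemma}\label{expand}
If $K_j=K_{j+1}$, then for some $p\in K_j$ the word $W_j(p)$ ends with an expansion of $W_{j+1}(p)$.
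\end{lemma}
\begin{proof}
Call a vertex $y$ of $T_{j+1}$ \emph{fresh} if it is the root, or if no point of $P_j$ has yet arrived in $I_{j+1}(y)$ when the parent of $y$ arrives.  Just before a vertex $z$ of $T_{j+1}$ arrives, $I_{j+1}(z)$ contains no point of color greater than $j$, and hence at most one point of color $j$.  Thus if $z$ has two children, at least one of them is fresh.  Descend from the root of $T_{j+1}$ to a leaf $p$, moving to a fresh child whenever there are two children.  The first vertex $y$ of $B_{j+1}(p)$ is the root or has a sibling, so $y$ is fresh.

Set $I=I_{j+1}(y)$, and let $x$ be the first point of $P_j$ to arrive in $I$.  Since $y$ is fresh, $x$ arrives after the finite endpoints of $I$.  Therefore $I_j(x)=I$, and $f(x)=j$ by Lemma \ref{shift}.  Since $K_j\cap I=K_{j+1}\cap I=\{p\}$, the set $P_j\cap I$ is a final segment of the path $B_j(p)$, running from $x$ to $p$.  Its points of color greater than $j$ are exactly those of $B_{j+1}(p)$.

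Cut the word of this segment in front of each point of color $j$.  By Lemma \ref{rule}, each piece but the last has the form $\bar ss^a\bar s$.  The last piece has the form $\bar ss^a$, because $f(p)>j$.  Deleting the first letter of every piece leaves a parsing of $W_{j+1}(p)$, whose expansion is the word of the segment.
\end{proof}
\begin{proof}[Proof of Theorem \ref{upper}]
Fix $j$ with $1\leq j\leq k$, and consider the indices $i$ with $j\leq i<k$.  By Lemma \ref{leaves}, the sets $K_i$ grow as $i$ decreases, so $K_i\neq K_{i+1}$ for at most $|K_j|-1$ of these indices.  Charge every other index $i$ to the triple at level $i$ whose middle element is the leaf given by Lemma \ref{expand}.

Adding a leaf creates at most three new triples, so at most $3|K_j|$ distinct triples occur at levels $j,\ldots,k$.  The levels at which a given triple $(p^-,p,p^+)$ occurs are consecutive.  By Lemma \ref{persist}, the words $W_i(p)$ at these levels, listed by decreasing $i$, satisfy the hypothesis of Proposition \ref{few}.  Hence each triple is charged at most $3\Lambda^2-2$ times, and
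\[k-j+1\leq|K_j|+3|K_j|(3\Lambda^2-2)\leq9\Lambda^2|K_j|.\]
Counting the points of colors $1,\ldots,k-1$ by Lemma \ref{leaves} now yields
\[n\geq\sum_{j=2}^k|K_j|\geq\frac{k(k-1)}{18\Lambda^2},\]
so $k\leq1+3\sqrt{2n}\,\Lambda$.
\end{proof}

\section{Points presented in random order}\label{sec:random}
Presenting points in uniformly random order amounts to placing each new point in a uniformly random gap, independently of the past.  We first describe this process by a finite Markov chain, using the standard device of following a random gap.  We then show that a symmetry of the chain forces the factor $1/3$ in Theorem \ref{freq}.  A related factor appears in the off-line algorithm of \cite{BCS}, which repeatedly removes one class of a proper $3$-coloring and uses at most $\log_{3/2}n+1$ colors.

\subsection{A Markov chain on cells}
Fix $k\geq1$.  At any moment, the points of $P_k$ presented so far cut the line into open intervals, which we call \emph{cells}.  The \emph{content} of a cell is the list of colors inside it, from left to right.  This is a unique-maximum coloring with colors less than $k$, so its length is less than $2^{k-1}$.  At most one endpoint of a cell has color exactly $k$.  The \emph{status} of the cell is $\sL$ if the left endpoint does, $\sR$ if the right endpoint does, and $0$ otherwise.  A \emph{type} is any pair $\tau=(u,\sigma)$, where $u$ is a unique-maximum list of colors less than $k$ and $\sigma\in\{0,\sL,\sR\}$.  There are finitely many types.  Let $w(\tau)=|u|+1$, the number of gaps in a cell of type $\tau$.

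Suppose that a point arrives in a cell.  The colors less than $k$ that it sees are determined by the content and the chosen gap.  If it fails to see one of them, then the content gains an entry and the status is unchanged.  Otherwise the point joins $P_k$ and splits the cell in two.  By Lemma \ref{shift}, it then has color $k$ exactly when the old status is $0$, so the new statuses are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
\textbf{Old status} & \textbf{Left cell} & \textbf{Right cell}\\ \hline
$0$ & $\sR$ & $\sL$\\ \hline
$\sL$ & $\sL$ & $0$\\ \hline
$\sR$ & $0$ & $\sR$\\ \hline
\end{tabular}
\end{center}
Note that each column is a permutation of the three statuses.

Let $N(\tau,\tau')$ be the number of cells of type $\tau'$ that replace a cell of type $\tau$ after one insertion, summed over its $w(\tau)$ gaps.  An insertion adds one gap, so $\sum_{\tau'}N(\tau,\tau')w(\tau')=w(\tau)(w(\tau)+1)$.  Hence the matrix
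\[Q(\tau,\tau')=\frac{N(\tau,\tau')\,w(\tau')}{w(\tau)}-(w(\tau)+1)\,\delta_{\tau,\tau'}\]
has zero row sums.  With $M=2^{k-1}+2$, the matrix $A=\mathrm{Id}+Q/M$ is stochastic and has positive diagonal.  Let the row vector $\mu_n$ be the distribution of the type of the cell containing a uniformly random gap after $n$ insertions.
\begin{lemma}\label{converge}
There is a distribution $\pi$ such that $\nu A^m\rightarrow\pi$ as $m\rightarrow\infty$ for every distribution $\nu$ on types.  Furthermore, $\mu_n\rightarrow\pi$.
\end{lemma}
\begin{proof}
Starting from a cell of any type, insert points repeatedly into its rightmost gap.  Contents have bounded length, so the cell eventually splits, and the right cell is then empty.  If the status was $\sL$, this empty cell has status $0$.  Symmetrically, a cell of status $\sR$ can produce an empty cell of status $0$, and a cell of status $0$ can produce a cell of status $\sL$.  Thus the type $(\emptyset,0)$ is accessible from every state of the chain $A$.  The chain therefore has a single closed class, and it is aperiodic because its diagonal is positive.  This proves the first claim.

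Let $e_n(\tau)$ be the expected number of cells of type $\tau$ after $n$ insertions.  Then
\[e_{n+1}(\tau')=\left(1-\frac{w(\tau')}{n+1}\right)e_n(\tau')+\frac1{n+1}\sum_\tau e_n(\tau)N(\tau,\tau').\]
Since $\mu_n(\tau)=w(\tau)e_n(\tau)/(n+1)$, this becomes
\[\mu_{n+1}=\mu_n\left(\mathrm{Id}+\frac{Q}{n+2}\right)=\mu_n\bigl((1-\varepsilon_n)\,\mathrm{Id}+\varepsilon_nA\bigr),\qquad\varepsilon_n=\frac{M}{n+2}.\]
For $n>M$ it follows that $\mu_n=\mathbb{E}[\mu_MA^{Z_n}]$, where $Z_n$ is a sum of independent Bernoulli variables with means $\varepsilon_M,\ldots,\varepsilon_{n-1}$.  The series $\sum\varepsilon_n$ diverges, so $Z_n\rightarrow\infty$ in probability, and $\mu_n\rightarrow\pi$.
\end{proof}
\begin{lemma}\label{uniform}
For every content $u$, we have $\pi(u,0)=\pi(u,\sL)=\pi(u,\sR)$.
\end{lemma}
\begin{proof}
Call a distribution \emph{balanced} if it has this property.  The new contents after an insertion do not depend on the old status, and each new status is obtained from the old one by the identity or by one of the permutations in the table.  Hence, for any contents $u$ and $u'$, the $3\times3$ submatrix of $A$ with rows $(u,\cdot)$ and columns $(u',\cdot)$ is a linear combination of permutation matrices.  Its three column sums are equal, so $\nu A$ is balanced whenever $\nu$ is.  Applying Lemma \ref{converge} to a balanced $\nu$ shows that $\pi$ is balanced.
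\end{proof}

\subsection{Frequencies of the colors}
We can now read off the limits without computing $\pi$.
\begin{proof}[Proof of Theorem \ref{freq}]
For a content $u$, let $\varphi(u)$ be the fraction of its gaps that see all of $1,\ldots,k-1$.  If $x_{n+1}$ is the $(n+1)$st point, then
\[\mathbb{P}[f(x_{n+1})\geq k]=\sum_{u,\sigma}\mu_n(u,\sigma)\varphi(u)\qquad\text{and}\qquad\mathbb{P}[f(x_{n+1})=k]=\sum_u\mu_n(u,0)\varphi(u).\]
By Lemma \ref{converge} the first probability has a limit $\alpha_k$, and by Lemma \ref{uniform} the second tends to $\alpha_k/3$.  This holds for every $k$, so $\alpha_{k+1}=\frac23\alpha_k$.  Since $\alpha_1=1$, we have $\mathbb{P}[f(x_n)=k]\rightarrow\frac13(\frac23)^{k-1}$.  The expected fraction of the first $n$ points having color $k$ is the average of the first $n$ of these probabilities, so it has the same limit.
\end{proof}

\end{document}
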